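\documentclass[12pt]{article}
\usepackage{a4,latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\supp}{{\rm supp}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\vv}{\mathsf v}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\normalfont}
  {\hspace*{\fill}$\Box$\endtrivlist}

\begin{document}

\title{The inverse problem for Gao's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group with Davenport constant $D(G)$, and let
$E(G)$ be the least length that forces a sequence in $G$ to have a zero-sum
subsequence of length $|G|$. Gao proved that $E(G)=|G|+D(G)-1$. The inverse
problem asks for all sequences of length $E(G)-1$ with no such subsequence,
and its solution was known for groups of rank at most two. We solve it for
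every finite abelian group, in terms of zero-sum free sequences of maximal
length. To do so, we classify the normal sequences of Gao and Zhuang, for all
lengths and all groups.
\end{abstract}

\section{Introduction}

Let $G$ be a non-trivial finite abelian group. The Davenport constant $D(G)$
is the least length that forces a sequence in $G$ to contain a non-empty
zero-sum subsequence. Thus $d(G)=D(G)-1$ is the largest length of a zero-sum
free sequence. The constant $E(G)$ is defined in the same way, except that
the zero-sum subsequence must have exactly $|G|$ terms. Gao \cite{ga96}
extended the Erd\H{o}s--Ginzburg--Ziv theorem as follows.

\begin{theorem}
Every finite abelian group $G$ satisfies $E(G)=|G|+d(G)$.
\end{theorem}

The inverse problem for $E(G)$ is to find all sequences of length $E(G)-1$
that have no zero-sum subsequence of length $|G|$. For cyclic groups it was
solved by Yuster and Peterson \cite{yp84} and by Bialostocki and Dierker
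\cite{bd92}. Gao and Zhuang \cite{gz06} obtained a conditional result for
$C_n\oplus C_n$, and in 2024 Hui, Huang and Li settled all groups of rank two
(see the account in \cite[Section 1]{qu26}).

Gao and Zhuang approached the problem through normal sequences. A sequence $S$
with $|S|\geq d(G)$ is \emph{normal} if none of its zero-sum subsequences has
more than $|S|-d(G)$ terms. The simplest examples are $0^iT$, where $T$ is
zero-sum free of length $d(G)$. The following conjecture of \cite{gz06}
predicts that there are no other short ones.

\begin{conjecture}\label{conj}
Let $G=C_{n_1}\oplus\cdots\oplus C_{n_s}$ with $1<n_1\mid\cdots\mid n_s$, and
let $1\leq i<n_1$. Then every normal sequence of length $d(G)+i$ has the form
$0^iT$ with $T$ zero-sum free.
\end{conjecture}

Several cases were verified in \cite{gz06}. Girard \cite{gi12} and Guan, Yuan
and Zeng \cite{gyz11} described short normal sequences in $p$-groups and in
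groups of rank two. For these groups the value of $D(G)$ is known.

We determine all normal sequences in an arbitrary group $G$, by an argument
that does not need the value of $D(G)$. The answer is the following family.
Take $r\geq0$ non-zero elements $e_1,\ldots,e_r\in G$, of orders
$m_1,\ldots,m_r$, that are independent, so that they generate
$K=\langle e_1\rangle\oplus\cdots\oplus\langle e_r\rangle$. Choose indices
$0\leq p(i)<i$ and put
$$g_0=0,\qquad g_i=g_{p(i)}+e_i\quad(1\leq i\leq r).$$
The $g_i$ are thus the vertices of a tree rooted at $0$, with edge differences
$e_i$. We say that $S$ is \emph{of tree type} if, for some such data, $S=UR$
where
\begin{itemize}
\item[(a)] all terms of $U$ lie in $\{g_0,\ldots,g_r\}$, and their sum is
$\sum_{i=1}^r(m_i-1)g_i$;
\item[(b)] $|R|=d(G)-\sum_{i=1}^r(m_i-1)$, and no non-empty subsequence of $R$
has its sum in $K$.
\end{itemize}

\begin{theorem}\label{normal}
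A sequence in a finite abelian group is normal if and only if it is of tree
type.
\end{theorem}

This leads to the solution of the inverse problem, which is the case $n=|G|$
of the next theorem.

\begin{theorem}\label{inverse}
Let $n\geq|G|$ be a multiple of the exponent of $G$, and let $S$ be a sequence
in $G$ of length $n+d(G)-1$. Then $S$ has no zero-sum subsequence of length
$n$ if and only if $S=g+S'$ for some $g\in G$ and some $S'$ of tree type. In
that case any term of maximal multiplicity in $S$ can serve as $g$.
\end{theorem}

Condition (a) amounts to $r$ linear congruences on the multiplicities in $U$.
Since $d(G)\geq d(K)+d(G/K)$, condition (b) makes the image of $R$ a zero-sum
free sequence of maximal length in $G/K$. Such sequences have to appear in the
answer, because $0^{n-1}R$ is extremal for every zero-sum free $R$ of length
$d(G)$. So Theorem~\ref{inverse} reduces the inverse problem for $E$ to the
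inverse problem for $d$, just as Gao's theorem reduces the value of $E$ to the
value of $d$.

For example, let $G=\langle e_1\rangle\oplus\langle e_2\rangle$ with
$\ord(e_1)=km$ and $\ord(e_2)=m$, so that $d(G)=km+m-2$ by \cite{ol69}. The
path $0,e_1,e_1+e_2$ gives the normal sequences
$$0^a\,e_1^b\,(e_1+e_2)^c,\qquad c\equiv-1\pmod m,\quad b+c\equiv m-2\pmod{km}.$$

We also obtain the exact range in which the conclusion of
Conjecture~\ref{conj} holds. Let $\iota(G)$ be the least order of a non-zero
$g\in G$ with
\begin{equation}\label{iota}
d(G)=d(G/\langle g\rangle)+\ord(g)-1,
\end{equation}
and put $\iota(G)=\infty$ if there is no such $g$. As usual,
$d^*(G)=\sum_{k=1}^s(n_k-1)$, which is at most $d(G)$.

\begin{corollary}\label{short}
Let $i\geq1$. All normal sequences of length $d(G)+i$ have the form $0^iT$
with $T$ zero-sum free if and only if $i<\iota(G)$. In particular,
Conjecture~\ref{conj} holds
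\begin{itemize}
\item[\rm(i)] for every $G$, when $i$ is less than the smallest prime divisor
of $|G|$;
\item[\rm(ii)] for every $i<n_1$, when
$d(G/\langle g\rangle)=d^*(G/\langle g\rangle)$ for all $g$ with
$1<\ord(g)<n_1$.
\end{itemize}
\end{corollary}

Conjecture~\ref{conj} is therefore equivalent to the inequality
$\iota(G)\geq n_1$, which concerns only the values of Davenport constants. We
do not prove this inequality for all groups. Theorems~\ref{normal} and
\ref{inverse} do not depend on it.

Our notation is that of \cite{gh06}. A sequence is a finite multiset of
elements of $G$, written as a product $S=\prod_{g\in G}g^{\vv_g(S)}$. Its
length, sum and maximal multiplicity are $|S|$, $\sigma(S)$ and
$\mathsf h(S)$, and $g+S$ is obtained by adding $g$ to every term. We write
$T\mid S$ if $T$ is a subsequence of $S$, and then $ST^{-1}$ consists of the
remaining terms. The empty sequence has sum $0$. For $k\geq0$ we put
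$\Sigma_k(S)=\{\sigma(T):T\mid S,\ |T|=k\}$. From now on $d=d(G)$.

\section{Lemmas}

The only addition theorem we use is that of Kemperman \cite{ke56} and Scherk
\cite{sc55}.

\medskip\noindent{\bf Theorem KS} {\it Let $A,B\subset G$ both contain $0$,
and suppose that $a+b=0$ with $a\in A$, $b\in B$ only when $a=b=0$. Then
$|A+B|\geq|A|+|B|-1$.}
\medskip

The first lemma goes back to Gao \cite{ga96}. We include its short proof.

\begin{lemma}\label{gao}
Let $n\geq|G|$, and let $S$ be a sequence with $\vv_0(S)=\mathsf h(S)$. If $S$
has a zero-sum subsequence of length at least $n$, then it has one of length
exactly $n$.
\end{lemma}

\begin{proof}
Put $h=\mathsf h(S)$. By hypothesis there is a zero-sum $V\mid S$, possibly
empty, with $\vv_0(V)=0$ and $|V|\geq n-h$. Take $V$ as short as possible. If
$|V|\leq n$, we append $n-|V|$ zeros.

Suppose $|V|>n$. Distribute the terms of $V$ among $h$ possibly empty sets
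$A_1,\ldots,A_h$, putting equal terms in different sets. If $V$ had no
non-empty zero-sum subsequence of length at most $h$, repeated use of
Theorem KS would give
$$|(A_1\cup\{0\})+\cdots+(A_h\cup\{0\})|\geq|V|+1>|G|.$$
So $V$ has such a subsequence, and deleting it contradicts the choice of $V$.
\end{proof}

By taking complements we see that
\begin{equation}\label{char}
S\mbox{ is normal}\iff\sigma(S)\notin\Sigma_k(S)\mbox{ for all }0\leq k<d.
\end{equation}

\begin{lemma}\label{suff}
Every sequence of tree type is normal.
\end{lemma}

\begin{proof}
Let $S=UR$ satisfy (a) and (b), and suppose $\sigma(U'R')=\sigma(S)$ with
$U'\mid U$ and $R'\mid R$. Then $\sigma(RR'^{-1})\in K$, so $R'=R$ and
$\sigma(U')=\sigma(U)$.

Apply to $U'$, for as long as possible, the replacements
\begin{equation}\label{reduce}
g_i^{m_i}\longrightarrow g_{p(i)}^{m_i}\qquad(1\leq i\leq r).
\end{equation}
They preserve length and sum, and the process stops because $p(i)<i$. It ends
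with a sequence $0^a\prod_{i=1}^rg_i^{a_i}$ in which $0\leq a_i<m_i$ and
$\sum_{i=1}^r(m_i-1-a_i)g_i=0$. If $i$ were the largest index with
$a_i\neq m_i-1$, this sum would have a non-zero $e_i$-component. Hence the
process ends with $0^a\prod_{i=1}^rg_i^{m_i-1}$. It follows that
$|U'R'|=d+a\geq d$, and (\ref{char}) applies.
\end{proof}

Let $z,t\in G$ be distinct and let $m=\ord(t-z)$. We call the passage
$$z^{m-1}t^{2m-1}S_0\longrightarrow z^{2m-1}t^{m-1}S_0$$
a \emph{transfer} from $t$ to $z$. Here $S_0$ is any sequence, and it may
contain further copies of $z$ and $t$. A transfer from $t$ to $z$ is undone by
a transfer from $z$ to $t$.

\begin{lemma}\label{transfer}
A transfer preserves the length, the sum and all the sets $\Sigma_k$, and
therefore preserves normality. It also takes sequences of tree type to
sequences of tree type.
\end{lemma}

\begin{proof}
We have $mz=mt$. Let $z^at^b\mid z^{m-1}t^{2m-1}$. If $b<m$, then $z^at^b$
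also divides $z^{2m-1}t^{m-1}$. If $b\geq m$, then $z^{a+m}t^{b-m}$ does, and
it has the same length and sum. By symmetry and (\ref{char}), the first
assertion follows.

Now let $S=UR$ be of tree type and put $V=\{g_0,\ldots,g_r\}$. No term of $R$
lies in $K$, so $U$ consists of exactly those terms of $S$ that lie in $V$. If
$z,t\in V$, the transfer acts on $U$ and preserves (a). If $z,t\notin V$, it
acts on $R$ and preserves (b).

In the remaining case write $\{z,t\}=\{u,w\}$ with $u\in V$ and $w\notin V$.
Then $w^{m-1}\mid R$, so none of $w,2w,\ldots,(m-1)w$ lies in $K$, while
$mw=mu\in K$. Thus $e_{r+1}=w-u$ has order $m$ and
$\langle e_{r+1}\rangle\cap K=\{0\}$. We enlarge the tree by the vertex
$g_{r+1}=u+e_{r+1}=w$ and put
$$U_1=Uw^{m-1},\qquad R_1=R(w^{m-1})^{-1}.$$
Condition (a) holds for $U_1$, and $R_1$ has the length required in (b). If a
non-empty subsequence of $R_1$ had its sum in
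$K\oplus\langle e_{r+1}\rangle=K+\langle w\rangle$, then appending at most
$m-1$ copies of $w$ would give a non-empty subsequence of $R$ with sum in $K$.
So (b) holds for $R_1$. Both $z$ and $t$ are vertices of the enlarged tree, and
that case has already been treated.
\end{proof}

Let $S$ be normal. A shortest $T\mid S$ with $\sigma(T)=\sigma(S)$ will be
called a \emph{core} of $S$. By minimality a core is zero-sum free, so it has
length exactly $d$ by (\ref{char}). Every non-zero $g\in G$ is the sum of a
subsequence of $T$, because the sequence $T(-g)$ has length $d+1$ and so is not
zero-sum free.

\begin{lemma}\label{exchange}
Let $T$ be a core of a normal sequence $S$, let $z\neq0$, and put
$v=\vv_z(T)$. Suppose that $v<\ord(z)-1$ and $\vv_z(ST^{-1})>v$. Then there are
an integer $j$ and a subsequence $X\mid T$ with
\begin{equation}\label{rel}
2\leq j\leq v+1,\qquad |X|=j,\qquad \sigma(X)=jz,\qquad \vv_z(X)=0.
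\end{equation}
Moreover, $T^*=TX^{-1}z^j$ is again a core of $S$.
\end{lemma}

\begin{proof}
Since $(v+1)z\neq0$, we can write $(v+1)z=\sigma(z^aX)$ with $z^aX\mid T$ and
$\vv_z(X)=0$. Put $j=v+1-a$. Then $1\leq j\leq v+1$ and $\sigma(X)=jz\neq0$.
The sequence $T^*=TX^{-1}z^j$ divides $S$ and has sum $\sigma(S)$, so
$|T^*|\geq d$.

We claim that $T^*$ is zero-sum free. A non-empty zero-sum subsequence would
have the form $z^kY$ with $0\leq k\leq v+j$ and $Y\mid T(z^vX)^{-1}$. If
$k\leq v$, it divides $T$. If $k>v$, then $0\leq k-j\leq v$, and $z^{k-j}XY$ is
a non-empty zero-sum subsequence of $T$. Both are impossible, which proves the
claim.

Hence $|T^*|=d$, so $T^*$ is a core and $|X|=j$. Finally $j\neq1$, because $z$
is not a term of $X$.
\end{proof}

The next lemma is the main step. It shows that a frequent term $t$ of $X$,
with $t-z$ of large order, would produce a zero-sum free sequence of length
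$d+1$.

\begin{lemma}\label{key}
In the situation of Lemma~\ref{exchange}, let $t$ be a term of $X$ with
$\vv_t(S)\geq2j-1$. Then $\ord(t-z)\leq j$.
\end{lemma}

\begin{proof}
Put $\delta=t-z$ and assume that $\ord(\delta)>j$. Write $X=t^\mu X_0$ with
$\vv_t(X_0)=0$. Since $jt\neq jz$, we have $1\leq\mu\leq j-1$, and (\ref{rel})
gives
$$|X_0|=j-\mu,\qquad\sigma(X_0)=(j-\mu)z-\mu\delta.$$
Let $L=z^{2j-1}t^jX_0$.

\medskip\noindent{\bf Claim:} If $j-1\leq c\leq3j-1-\mu$ and
$-\mu\leq a\leq\min\{j,c\}$, then $cz+a\delta\in\Sigma_c(L)$.
\medskip

If $a\geq0$ and $c-a\leq2j-1$, take the subsequence $z^{c-a}t^a$. Otherwise
take
$$z^{c-j-a}\,t^{a+\mu}X_0,$$
which has length $c$ and sum $cz+a\delta$. We check that its exponents are
admissible. If $a<0$, then $0\leq a+\mu<j$, and the bounds on $c$ give
$0\leq c-j-a\leq2j-1$. If $a\geq0$ and $c-a\geq2j$, then
$0<a+\mu\leq c-2j+\mu<j$ and $j\leq c-j-a\leq2j-1$. The Claim follows.

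Put $Z^*=S(T^*)^{-1}$. We have $X\mid Z^*$ and $\vv_z(T^*)=v+j\geq2j-1$. At
least one of $Z^*$ and $T^*$ contains $j$ copies of $t$. Accordingly, define an
integer $k$ and a sequence $W=W_0W_1$ by
$$\begin{array}{llll}
k=0,&W_0=(-\delta)^j,&W_1=z^{j-1}t&\mbox{if }\vv_t(Z^*)\geq j,\\[2pt]
k=j-\mu,&W_0=\delta^j,&W_1=z^{j+k}&\mbox{otherwise.}
\end{array}$$
In both cases $T_0=z^{2j-1}t^k$ divides $T^*$, say $T^*=T_0T_1$, and
$$L\mid T_0Z^*=ST_1^{-1}.$$
Put $N=|T_0|=2j-1+k$. Then $N\leq3j-1-\mu$ and $\sigma(T_0)=Nz+k\delta$. Also
$|W_1|=N-j+1$, so $|W|=N+1$.

The sequence $WT_1$ has length $d+1$. It therefore has a non-empty zero-sum
subsequence $W_0'W_1'Y$, with $W_0'\mid W_0$, $W_1'\mid W_1$ and $Y\mid T_1$.
Put $b=|W_0'|$ and $c=N-|W_1'|$, so that $0\leq b\leq j$ and
$j-1\leq c\leq N$. Then
$$\sigma(T_0Y)=\sigma(T_0)-\sigma(W_0'W_1')=cz+a\delta,$$
where $a=b-\vv_t(W_1')$ in the first case and $a=j-\mu-b$ in the second.

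In the first case $-1\leq a\leq j$, and if $c=j-1$, then $W_1'=W_1$ and
$a\leq j-1$. In the second case $-\mu\leq a\leq j-1$. So the Claim applies in
both cases and gives $C\mid L$ with $|C|=c$ and $\sigma(C)=\sigma(T_0Y)$.

Now $CT_1Y^{-1}$ is a subsequence of $S$ with sum $\sigma(T^*)=\sigma(S)$ and
length $d-|W_1'|-|Y|$. By (\ref{char}), both $W_1'$ and $Y$ are empty. Thus
$W_0'$ is a non-empty zero-sum sequence, which means that $b\delta=0$ with
$1\leq b\leq j$. This contradicts $\ord(\delta)>j$.
\end{proof}

\section{Proof of Theorem \ref{normal}}

\begin{proof}
Lemma~\ref{suff} gives one direction. For the other, let $S$ be normal. By
Lemma~\ref{transfer}, and because transfers are reversible, we may replace $S$
by any sequence obtained from it by transfers. Among these finitely many
sequences choose $S$ so that $\sum_{g\in G}\vv_g(S)^2$ is maximal. Then
\begin{equation}\label{light}
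\min\{\vv_z(S),\vv_t(S)\}<2\,\ord(t-z)-1\qquad\mbox{for all }z\neq t.
\end{equation}
Indeed, otherwise a transfer towards the more frequent of $z$ and $t$ (either
one, in case of a tie) would increase the sum of squares.

Next, choose a core $T$ of $S$ for which
$$f(T)=\sum_{g\in G}\vv_g(T)\vv_g(S)$$
is maximal. Put $Z=ST^{-1}$, so that $\sigma(Z)=0$.

\medskip\noindent{\bf Claim:} Every $z\neq0$ satisfies $\vv_z(T)=\ord(z)-1$ or
$\vv_z(Z)\leq\vv_z(T)$.
\medskip

Suppose that $z$ violates the Claim, and put $v=\vv_z(T)$. As $T$ is zero-sum
free, $v<\ord(z)-1$. Let $j$, $X$ and $T^*$ be given by Lemma~\ref{exchange}.
The inequality $f(T^*)\leq f(T)$ says that the average of $\vv_t(S)$ over the
$j$ terms $t$ of $X$ is at least $\vv_z(S)$. Hence some term $t$ of $X$
satisfies
$$\vv_t(S)\geq\vv_z(S)\geq2v+1\geq2j-1.$$
We have $t\neq z$, and Lemma~\ref{key} gives $\ord(t-z)\leq j$. This
contradicts (\ref{light}) and proves the Claim.

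Let $e_1,\ldots,e_r$ be all the non-zero elements $e$ with
$\vv_e(T)=\ord(e)-1$, where possibly $r=0$. Let $m_i=\ord(e_i)$ and
$K=\langle e_1,\ldots,e_r\rangle$, and write
$$T=e_1^{m_1-1}\cdots e_r^{m_r-1}R.$$
Since $T$ is zero-sum free, the $e_i$ are independent. Every element of $K$ is
the sum of a subsequence of $TR^{-1}$, so no non-empty subsequence of $R$ has
its sum in $K$. As $|T|=d$, condition (b) holds.

Let $Z'$ consist of the terms of $Z$ outside $\{0,e_1,\ldots,e_r\}$. The Claim
shows that $Z'\mid R$, while $\sigma(Z)=0$ shows that $\sigma(Z')\in K$. Hence
$Z'$ is empty. So $U=e_1^{m_1-1}\cdots e_r^{m_r-1}Z$ satisfies (a) with
$p(i)=0$ and $g_i=e_i$ for all $i$, and $S=UR$ is of tree type.
\end{proof}

\section{Proof of Theorem \ref{inverse}}

\begin{proof}
Since $ng=0$ for all $g\in G$, translating $S$ does not change $\Sigma_n(S)$.

Suppose $S=g+S'$ with $S'$ of tree type. By Theorem~\ref{normal}, every
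zero-sum subsequence of $S'$ has length at most $|S'|-d=n-1$. Hence
$0\notin\Sigma_n(S')=\Sigma_n(S)$.

Conversely, suppose $0\notin\Sigma_n(S)$. Let $g$ be a term of maximal
multiplicity and put $S'=-g+S$. Then $\vv_0(S')=\mathsf h(S')$ and
$0\notin\Sigma_n(S')$. By Lemma~\ref{gao}, every zero-sum subsequence of $S'$
has length at most $n-1=|S'|-d$. So $S'$ is normal, and it is of tree type by
Theorem~\ref{normal}.
\end{proof}

\section{Proof of Corollary \ref{short}}

\begin{proof}
Suppose first that $i\geq\iota(G)$. Take $g\neq0$ of order $m\leq i$ satisfying
(\ref{iota}), and let $R$ be a lift to $G$ of a longest zero-sum free sequence
in $G/\langle g\rangle$. Then $0^{i-m}g^{2m-1}R$ has length $d+i$ and is of tree
type, hence normal. It contains fewer than $i$ zeros.

Now suppose $i<\iota(G)$, and let $S$ be normal of length $d+i$. By
Theorem~\ref{normal} we can write $S=UR$ as in (a) and (b). For
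$1\leq k\leq r$, the sequence $R\prod_{l\neq k}e_l^{m_l-1}$ is zero-sum free
modulo $\langle e_k\rangle$ and has length $d-m_k+1$. Together with the general
bound $d\geq d(G/\langle e_k\rangle)+m_k-1$, this shows that $e_k$ satisfies
(\ref{iota}). Therefore $m_k>i$.

As in the proof of Lemma~\ref{suff}, the replacements (\ref{reduce}) turn $U$
into $0^i\prod_{k=1}^rg_k^{m_k-1}$. No replacement removes zeros, and one that
creates zeros creates $m_k>i$ of them. So none creates zeros, and $S$ contains
exactly $i$ zeros. Its other $d$ terms form a core, which is zero-sum free.
This proves the equivalence.

Part (i) follows because $\iota(G)$ is at least the smallest prime divisor of
$|G|$. For (ii), let $g$ have order $m$ with $1<m<n_1$. The invariant factors
of $G/\langle g\rangle$, padded with ones, are $n_1/q_1,\ldots,n_s/q_s$ for
positive integers $q_k$ with $q_1\cdots q_s=m$. By the hypothesis,
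$$d(G)-d(G/\langle g\rangle)\geq\sum_{k=1}^sn_k\Bigl(1-\frac1{q_k}\Bigr)
\geq n_1\Bigl(1-\frac1m\Bigr)>m-1.$$
Thus $g$ does not satisfy (\ref{iota}), and $\iota(G)\geq n_1$.
\end{proof}

\end{document}
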